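\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Vect}{span}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}
\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\calJ{\mathcal{J}}
\def\calL{\mathcal{L}}
\def\calR{\mathcal{R}}
\def\calS{\mathcal{S}}
\def\calV{\mathcal{V}}
\def\calW{\mathcal{W}}
\def\calX{\mathcal{X}}
\def\calZ{\mathcal{Z}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}{Claim}

\title{A short proof of the classification of large spaces of matrices with bounded rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $n\geq p>r\geq 1$, and let $\K$ be any field. By a theorem of de Seguins Pazzis, which extends work of Atkinson, Lloyd and Beasley, a linear space of $n\times p$ matrices of rank at most $r$ and of dimension at least $nr-r+1+p-n$ lies in a rank $r$ compression space, with a single exception in $\Mat_3(\F_2)$. We give a short proof that uses only basic linear algebra. It treats square and rectangular matrices together, includes the critical dimension, and determines the exceptional space.
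\end{abstract}

\section{Introduction}

\subsection{The problem}

Fix a field $\K$ and integers $n\geq p>r\geq 1$. Following \cite{dSPclass}, we call a linear subspace of $\Mat_{n,p}(\K)$ an \textbf{$\overline r$-space} if none of its matrices has rank greater than $r$. The largest possible dimension of such a space is $nr$. This was shown by Dieudonn\'e \cite{Dieudonne} for $n=p=r+1$, by Flanders \cite{Flanders} for large fields, and by Meshulam \cite{Meshulam} in general. Another proof of the bound was given recently by Wigderson \cite{Wigderson}.

For $\#\K>r$, Atkinson and Lloyd \cite{AtkLloyd} (when $n=p$) and Beasley \cite{Beasley} (when $n>p$) described all the $\overline r$-spaces of dimension at least $nr-r+1+p-n$. Their description fails in $\Mat_3(\F_2)$, by an example of Meshulam \cite{Meshulam}. De Seguins Pazzis \cite{dSPclass} proved that it fails nowhere else.

The proof in \cite{dSPclass} starts from a matrix of rank $r$ and from identities for the adjugates of its neighbours. It then uses an inverse transitivity lemma with its case of equality, a representation lemma proved by induction, and the affine version of Flanders's theorem \cite{affpres}. The critical dimension requires separate arguments for square matrices, for rectangular matrices and for $\Mat_3(\F_2)$. A second approach \cite{dSPrevisited} reaches affine spaces and lower dimensions. It proceeds by induction on $(n,p,r)$ through a series of lifting results, and it relies on classification theorems for range-compatible maps that are proved in other articles.

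Our aim is a direct proof of the theorem of \cite{dSPclass}. We make no induction on the size of the matrices, and we assume none of the results above, not even the bound $nr$.

\subsection{Further notation}

All vector spaces are finite-dimensional over $\K$. We identify $\Mat_{n,p}(\K)$ with the space $\calL(\K^p,\K^n)$ of linear maps. Two spaces of matrices are \textbf{equivalent} if they differ by changes of bases in $\K^p$ and $\K^n$.

The \textbf{compression space} $\calR(s,t)$ consists of the matrices of $\Mat_{n,p}(\K)$ that vanish outside the union of the first $s$ rows and the first $t$ columns. It is an $\overline{s+t}$-space of dimension $nt+s(p-t)$. A space $\calV$ is equivalent to a subspace of $\calR(s,t)$ if and only if all its elements map one fixed subspace of codimension $t$ into one fixed subspace of dimension $s$. Meshulam's example is the space $\calJ_3(\F_2)$ of all lower-triangular matrices of $\Mat_3(\F_2)$ with trace zero.

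Given a linear subspace $\calV$ of $\calL(E,F)$, a vector $x\in E$, a linear form $\xi\in F^*$ and a subspace $U$ of $E$, we write
$$\calV x:=\{Mx\mid M\in\calV\},\qquad \xi\calV:=\{\xi M\mid M\in\calV\},$$
$$\calV_U:=\{M\in\calV\mid MU=\{0\}\},\qquad \calV|_U:=\{M|_U\mid M\in\calV\}.$$
We regard $\calV_U$ as a subspace of $\calL(E/U,F)$ when convenient. By the rank theorem, $\dim\calV=\dim\calV|_U+\dim\calV_U$. If $(x_1,\dots,x_p)$ is a basis of $E$ and $U_k:=\Vect(x_1,\dots,x_k)$, then repeated use of the rank theorem gives
\begin{equation}\label{flag}
\dim\calV=\sum_{k=1}^p\dim\bigl(\calV_{U_{k-1}}x_k\bigr).
\end{equation}

\subsection{Main results}

The following statement combines Theorems 4, 5 and 6 of \cite{dSPclass}.

\begin{theo}[de Seguins Pazzis]\label{main}
Let $\K$ be any field, let $n\geq p>r\geq1$, and let $\calV$ be an $\overline r$-subspace of $\Mat_{n,p}(\K)$ with $\dim\calV\geq nr-r+1+p-n$. Then one of the following holds.
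\begin{enumerate}[(a)]
\item $\calV$ is equivalent to a subspace of $\calR(0,r)$, or $n=p$ and $\calV$ is equivalent to a subspace of $\calR(r,0)$.
\item $\dim\calV=nr-r+1+p-n$, and $\calV$ is equivalent to $\calR(1,r-1)$, or to $\calR(r-1,1)$ with $n=p$, or to $\calR(r,0)$ with $n=p+1$.
\item $\K\simeq\F_2$, $(n,p,r)=(3,3,2)$, and $\calV$ is equivalent to $\calJ_3(\F_2)$.
\end{enumerate}
\end{theo}

The idea is to study the dimensions of the spaces $\calV x$ rather than the ranks of the matrices. One lemma turns a bound on the ranks into a bound on these dimensions.

\begin{lemma}[Flag lemma]\label{flaglemma}
Let $\calS$ be an affine subspace of $\calL(E,F)$, with direction $\calV$, whose elements have rank at most $r$, where $r\geq0$. Then there are non-negative integers $s,t$ with $s+t=r$, and a $t$-dimensional subspace $U$ of $E$, such that
$$\forall x\in E,\quad \dim\calV_Ux\leq s.$$
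\end{lemma}

A second lemma draws the structure of a space from such a bound.

\begin{lemma}[Common image lemma]\label{imagelemma}
Let $\calV$ be a linear subspace of $\calL(E,F)$, with $p:=\dim E\geq1$, such that $\dim\calV x\leq s$ for all $x\in E$. If $\dim\calV\geq sp-p+2$, then all the elements of $\calV$ map into one $s$-dimensional subspace of $F$.
\end{lemma}

Lemma \ref{flaglemma} is a coordinate-free form of Meshulam's argument on leading entries \cite{Meshulam} (see \cite{Meshulam2} for affine versions). The way we use it makes K\"onig's theorem unnecessary, and its step from one minor to the next is the extraction lemma of \cite{dSPskew}. We have not found Lemma \ref{imagelemma} or its proof in the literature. Its closest relative is the representation lemma of \cite{dSPclass}, which it implies (Section \ref{final}). Two further borrowings from \cite{dSPclass} are indicated where they occur.

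\subsection{Structure of the article}

Section \ref{lemmas} proves the two lemmas and derives a spanning lemma from them. In Section \ref{proof}, the flag lemma selects the type $(s,t)$ of the compression space. The common image lemma then produces the subspace of dimension $s$ and, after a transposition, the subspace of codimension $t$. One configuration in $\Mat_3(\F_2)$ is left over, and it is identified in Section \ref{F2}.

\section{Three lemmas}\label{lemmas}

\subsection{Proof of the flag lemma}

Suppose that the conclusion fails. Starting from $U_0=\{0\}$, we can then choose $x_1,\dots,x_{r+1}$ successively so that, with $U_k:=\Vect(x_1,\dots,x_k)$,
$$\dim\calV_{U_{k-1}}x_k>r+1-k\qquad(1\leq k\leq r+1).$$
This inequality forces $x_k\notin U_{k-1}$, so $\dim U_k=k$ at each step. Going backwards from $k=r+1$, choose $N_k\in\calV_{U_{k-1}}$ such that $y_k:=N_kx_k$ lies outside $\Vect(y_{k+1},\dots,y_{r+1})$. Extend $(x_k)$ and $(y_k)$ to bases of $E$ and $F$. In these bases, the first $k-1$ columns of $N_k$ are zero, and its $k$-th column is the $k$-th standard vector.

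Let $\Delta_k$ denote the leading principal minor of order $k$, with $\Delta_0=1$. Adding $N_k$ to a matrix $M$ changes its upper-left $k\times k$ block only by adding $1$ to the entry $(k,k)$. Hence
$$\Delta_k(M+N_k)-\Delta_k(M)=\Delta_{k-1}(M).$$
So if $\Delta_{k-1}$ is non-zero somewhere on $\calS$, the same is true of $\Delta_k$. It follows that $\Delta_{r+1}$ is non-zero somewhere on $\calS$, a contradiction. \qed

\subsection{Proof of the common image lemma}

We may assume that $s\geq1$. Since $\dim\calV>(s-1)p$, identity \eqref{flag} gives a vector $x_1$ with $\dim\calV x_1=s$. Suppose that $\calV x_2\not\subset\calV x_1$ for some $x_2$. Extend $(x_1,x_2)$ to a basis $(x_1,\dots,x_p)$ of $E$, and define $U_k$ as in \eqref{flag}.

Fix $k\geq2$ and set $Y_k:=\calV_{U_{k-1}}x_k$. For every $u\in U_{k-1}$, we have $Y_k\subset\calV(x_k+u)$. If $\dim Y_k=s$, then all these inclusions are equalities. The vectors $x_k+u$ span $U_k$, so $Y_k$ then contains $\calV x_1+\calV x_2$, whose dimension exceeds $s$. Therefore $\dim Y_k\leq s-1$. Now \eqref{flag} yields
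$$\dim\calV\leq s+(p-1)(s-1)=sp-p+1,$$
a contradiction. Thus every element of $\calV$ maps into $\calV x_1$. \qed

\subsection{Spaces that are spanned by injective maps}

The next result is known: see \cite[Corollary 13]{dSPclass} and \cite{dSPgivenrank}. There it is deduced from the affine version of Flanders's theorem, by passing to an affine hyperplane. We keep that first step and finish with the two lemmas above.

\begin{lemma}[Spanning lemma]\label{spanlemma}
Let $\dim U=t$ and $\dim H=m$, with $m\geq t\geq1$. Let $\calX$ be a linear subspace of $\calL(U,H)$ with $\codim\calX<m$. Then $\calX$ contains an injective map. Moreover, $\calX$ is spanned by its injective maps, except possibly when $\K\simeq\F_2$, $m=t=2$ and $\codim\calX=1$.
\end{lemma}

\begin{proof}
Let $\calS$ be an affine subspace of $\calL(U,H)$ without injective elements, and let $\calV$ be its direction. The flag lemma gives integers $a,b\geq 0$ with $a+b=t-1$, and a $b$-dimensional subspace $U'$ of $U$, such that $\dim\calV_{U'}x\leq a$ for all $x$. Hence
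\begin{equation}\label{bound}
\dim\calS\leq mb+a(t-b)=m(t-1)-a(m-1-a)\leq m(t-1).
\end{equation}
As $\dim\calX>m(t-1)$, this proves the first assertion.

Suppose that all the injective maps of $\calX$ lie in a linear hyperplane of $\calX$. Take for $\calS$ a coset of this hyperplane in $\calX$ with $0\notin\calS$. Then $\dim\calS\geq m(t-1)$, so equality holds throughout \eqref{bound}. Thus $\codim\calX=m-1$, and $a=0$ or $a=m-1$.

If $a=m-1>0$, then $t=m$ and $U'=\{0\}$. By the common image lemma and equality of dimensions, $\calV=\calL(U,\Ker\xi)$ for some non-zero $\xi\in H^*$. In suitable bases, $\calS$ is therefore the set of all square matrices with a prescribed last row, and this row is non-zero because $0\notin\calS$. Such a set contains an invertible matrix, a contradiction.

Hence $a=0$. Then $\calV_{U'}=\{0\}$, so restriction to $U'$ is an affine bijection from $\calS$ onto $\calL(U',H)$. Let $\Phi$ be its inverse. As $\Phi(0)\neq0$, we can choose $\xi\in H^*$ with $\xi\Phi(0)\neq0$. Consider the affine map
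$$f:\calL(U',\Ker\xi)\longrightarrow U^*,\qquad N\longmapsto\xi\Phi(N).$$
If $N$ is injective, then $\im\Phi(N)=\im N$, because $\Phi(N)$ extends $N$ and has rank at most $t-1$. So $f$ vanishes at every injective map, while $f(0)\neq0$. In particular $U'\neq\{0\}$, that is, $t\geq2$.

Choose an injective $N\in\calL(U',\Ker\xi)$. If some endomorphism $A$ of $\Ker\xi$ has neither $0$ nor $-1$ as an eigenvalue, then $AN$ and $N+AN$ are also injective, and we reach the contradiction
$$f(0)=f(N)+f(AN)-f(N+AN)=0.$$
When $\#\K>2$, a suitable scalar will do for $A$. When $m\geq3$, the companion matrix of $X^{m-2}(X+1)+1$ will do. Therefore $\K\simeq\F_2$ and $m=t=2$.
\end{proof}

\section{Proof of the classification theorem}\label{proof}

\subsection{The starting point}

Set $E:=\K^p$, $F:=\K^n$ and $e:=n-p+r$, so that $r\leq e\leq n-1$. For $0\leq s\leq r$, put
$$d(s):=\dim\calR(s,r-s)=nr-s(e-s).$$
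The hypothesis of Theorem \ref{main} reads $\dim\calV\geq d(1)$, and we have
\begin{equation}\label{ds}
d(s)-d(1)=(s-1)(s-e+1).
\end{equation}

It is enough to show that either (c) holds or $\calV$ is equivalent to a subspace of some $\calR(s,r-s)$. Indeed, in the second case $d(s)\geq d(1)$, so $s\in\{0,e,1,e-1\}$ by \eqref{ds}. The values $0$ and $e$ give (a), since $s=e$ forces $n=p$ and $s=r$. For the values $1$ and $e-1$ we have $d(s)=d(1)$, so $\calV$ is equivalent to the whole of $\calR(s,r-s)$. Since $s=e-1$ forces $(n,s)=(p,r-1)$ or $(n,s)=(p+1,r)$, this gives (b).

Apply the flag lemma to $\calV$, and fix the resulting $s$, $t$ and $U$. Then
\begin{equation}\label{count}
\dim\calV|_U\leq nt\quad\text{and}\quad\dim\calV_U\leq s(p-t),
\end{equation}
so that $\delta:=d(s)-\dim\calV$ is non-negative.

If $t=0$, then $\dim\calV x\leq r$ for all $x$, and
$$\dim\calV\geq n(r-1)+p-r+1\geq rp-p+2.$$
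By the common image lemma, $\calV$ is equivalent to a subspace of $\calR(r,0)$, and we are done.

From now on $t\geq1$, and hence $s\leq e-1$. We set $m:=n-s-1$, so that $m\geq t$. There are two possibilities.
\begin{itemize}
\item If $s=0$, then $\calV_U=\{0\}$ and $\delta\leq e-1\leq n-2$.
\item If $s\geq1$, then $\delta=0$ by \eqref{ds}, so both inequalities in \eqref{count} are equalities. As $p-t\geq2$, the common image lemma applies to $\calV_U\subset\calL(E/U,F)$.
\end{itemize}
In both cases there is an $s$-dimensional subspace $Y$ of $F$ such that
\begin{equation}\label{setup}
\calV_U=\calL(E/U,Y)\quad\text{and}\quad\codim\calV|_U=\delta<m.
\end{equation}

\subsection{Working modulo $Y$}

Let $\pi:F\to F/Y$ be the projection, and set $\calW:=\{\pi M\mid M\in\calV\}$. The space $F/Y$ has dimension $m+1$, and $\calW|_U$ has codimension at most $\delta$ in $\calL(U,F/Y)$.

\begin{claim}\label{c1}
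If $N\in\calW$ is injective on $U$, then $\im N=NU$.
\end{claim}

\begin{proof}
Otherwise, $N$ is injective on some $(t+1)$-dimensional subspace $U'$ containing $U$. Write $N=\pi M$ with $M\in\calV$. Then $MU'$ has dimension $t+1$ and meets $Y$ trivially, so there is a projection $Q$ of $F$ onto $Y$ that vanishes on $MU'$. Since $p-t-1\geq s$, there is also a surjection $R:E\to Y$ that vanishes on $U'$.

The map $R-QM$ vanishes on $U'$ and takes its values in $Y$. By \eqref{setup}, the map $M':=M+R-QM$ therefore belongs to $\calV$. Now $QM'=R$ has rank $s$, while $\im M'\cap\Ker Q$ contains $M'U'=MU'$. Hence $M'$ has rank at least $s+t+1=r+1$, a contradiction.
\end{proof}

The use of the spanning lemma in the next proof is adapted from \cite[Proposition 14]{dSPclass}.

\begin{claim}\label{c2}
Suppose that $\dim\xi\calW>t$ for some $\xi\in(F/Y)^*$. Then $\K\simeq\F_2$, $(n,p,r)=(3,3,2)$, $Y=\{0\}$, $\dim\calV=5$ and $\xi\calV=E^*$. Moreover, $\calV$ contains a matrix $J$ of rank $2$ with $\xi J=0$.
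\end{claim}

\begin{proof}
Set $\calZ:=\{N\in\calW\mid NU\subset\Ker\xi\}$. The space
$$\calX:=\calZ|_U=\calW|_U\cap\calL(U,\Ker\xi)$$
has codimension at most $\delta<m$ in $\calL(U,\Ker\xi)$, and $\dim\Ker\xi=m$. By the spanning lemma, some $J\in\calZ$ is injective on $U$. By Claim \ref{c1}, every element $N$ of $\calZ$ that is injective on $U$ has rank $t$ and satisfies $\xi N=0$.

Suppose that $\calX$ is spanned by its injective maps. Then $\calZ$ is spanned by its elements that are injective on $U$, because any $N\in\calZ_U$ is the difference of two of them, namely $J+N$ and $J$. Hence $\xi\calZ=\{0\}$. In other words, a form in $\xi\calW$ that vanishes on $U$ is zero. This gives $\dim\xi\calW\leq t$, contrary to our assumption.

So we are in the exceptional case of the spanning lemma: $\K\simeq\F_2$, $m=t=2$ and $1=\codim\calX\leq\delta<2$. As $\delta\neq0$, we have $s=0$. Thus $\calW=\calV$, $r=2$ and $n=3$, whence $p=3$ and $\dim\calV=d(0)-1=5$. Finally, $\dim\xi\calV>2$ means that $\xi\calV=E^*$.
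\end{proof}

\subsection{Conclusion}

If Claim \ref{c2} applies to some $\xi$, then (c) holds by Proposition \ref{exception} below. Otherwise, $\dim\xi\calW\leq t$ for all $\xi\in(F/Y)^*$. Moreover,
$$\dim\calW\geq\dim\calW|_U\geq t(m+1)-\delta\geq t(m+1)-(m+1)+2.$$
Hence the common image lemma applies to the transposed space $\calW^T\subset\calL((F/Y)^*,E^*)$. It shows that all the forms $\xi N$, with $\xi\in(F/Y)^*$ and $N\in\calW$, lie in one $t$-dimensional subspace of $E^*$. The annihilator $G$ of that subspace has codimension $t$ in $E$, and every element of $\calW$ vanishes on $G$. Thus every element of $\calV$ maps $G$ into $Y$, and $\calV$ is equivalent to a subspace of $\calR(s,t)$. \qed

\section{The case of $\Mat_3(\F_2)$}\label{F2}

It remains to identify the space that appears in Claim \ref{c2}.

\begin{prop}\label{exception}
Let $\calV$ be a $5$-dimensional $\overline2$-subspace of $\Mat_3(\F_2)$. Assume that there are a linear form $\xi$ with $\dim\xi\calV=3$ and a matrix $J\in\calV$ of rank $2$ with $\xi J=0$. Then $\calV$ is equivalent to $\calJ_3(\F_2)$.
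\end{prop}

\begin{proof}
Choose bases in which $\xi$ is the third coordinate and $J=I_2\oplus0$. The entries $m_{31},m_{32},m_{33}$ of $M$ are then independent linear forms on $\calV$. Expanding $\det(M+J)-\det M=0$ and using $m_{33}^2=m_{33}$, we find
\begin{equation}\label{quad}
\forall M\in\calV,\quad m_{33}\tr M+m_{31}m_{13}+m_{32}m_{23}=0.
\end{equation}
The matrices of $\calV$ with third row zero form a plane, so we can choose one, say $N$, other than $0$ and $J$. Comparing \eqref{quad} at $M+N$ and at $M$ gives
$$m_{33}\tr N+m_{31}n_{13}+m_{32}n_{23}=0$$
for all $M\in\calV$. Hence $N=N'\oplus0$, where $N'\in\Mat_2(\F_2)$ has trace zero. Since $\det(N'+I_2)=\det N'+1$, we may replace $N$ with $N+J$ if necessary and assume that $N'$ is singular. Then $N'$ is nilpotent and non-zero. After conjugating $\calV$ by some $P\oplus1$ with $P\in\GL_2(\F_2)$, we may assume that the only non-zero entry of $N$ is $n_{21}=1$. Now $\det(M+N)-\det M=0$ reads
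\begin{equation}\label{cof}
\forall M\in\calV,\quad m_{12}m_{33}=m_{13}m_{32}.
\end{equation}

We use the following observation twice: \emph{if two linear forms $f,g$ satisfy $f\,m_{33}=g\,m_{32}$ on $\calV$, then $(f,g)=\kappa\,(m_{32},m_{33})$ for some $\kappa\in\F_2$.} Indeed, $f$ vanishes on the set $\{m_{32}=0,\ m_{33}=1\}$, which spans $\Ker m_{32}$, so $f=\kappa\,m_{32}$. Likewise $g=\kappa'm_{33}$. Evaluating at a matrix with $m_{32}=m_{33}=1$ gives $\kappa=\kappa'$.

By \eqref{cof} and the observation, adding a multiple of the third row to the first makes $m_{12}$ and $m_{13}$ vanish on $\calV$. This operation fixes $J$ and all the third rows. So \eqref{quad} still holds, and it now reads $m_{33}\tr M=m_{23}m_{32}$. By the observation again, adding a multiple of the third row to the second makes $\tr M$ and $m_{23}$ vanish on $\calV$. Thus $\calV\subset\calJ_3(\F_2)$, and both spaces have dimension $5$.
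\end{proof}

The proof of Theorem \ref{main} is now complete.

\section{Final comments}\label{final}

The common image lemma also gives a quick proof of the representation lemma \cite[Lemma 8]{dSPclass}. Let $\calV$ be a linear subspace of $\Mat_{n,r}(\K)$ with $\dim\calV\geq nr-n+2$, and let $\varphi:\calV\to\Mat_{n,p}(\K)$ be linear with $\im\varphi(M)\subset\im M$ for all $M$. Here $n,p,r$ are arbitrary positive integers. The space $\calV'$ of all the matrices $\begin{bmatrix}M&\varphi(M)\end{bmatrix}$ satisfies $\dim\xi\calV'\leq r$ for every $\xi$, because $\xi M=0$ implies $\xi\varphi(M)=0$. By Lemma \ref{imagelemma} applied to its transpose, $\calV'$ vanishes on a $p$-dimensional subspace $G$ of $\K^r\times\K^p$. Since $\dim\calV>nr-n$, this subspace meets $\K^r\times\{0\}$ trivially. Hence $G=\{(-Cz,z)\mid z\in\K^p\}$ for some matrix $C$, which means that $\varphi(M)=MC$ for all $M\in\calV$.

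We have not treated dimensions below $nr-r+1+p-n$, which are the subject of the second classification theorems of \cite{dSPclass,dSPrevisited}. The flag lemma holds in every dimension, but our argument would need a refinement of Lemma \ref{imagelemma} in that range.

\end{document}
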